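\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks

\newcommand{\hwp}{\mathrm{HWP}}
\newcommand{\lcm}{\mathrm{lcm}}
\def \Z {\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The Hamilton-Waterloo Problem\\ with at least one even cycle length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For even $v$, a solution to the {\em Hamilton-Waterloo Problem} $\hwp(v;M,N;\alpha,\beta)$ is a decomposition of $K_v$ into $\alpha$ $C_M$-factors, $\beta$ $C_N$-factors and a 1-factor. Burgess, Danziger and Traetta solved this problem for even $M$ and $N$, apart from several infinite families of possible exceptions. Much less is known when $M$ and $N$ have opposite parities. In this paper, we construct factors of odd cycles in a way that leaves some of their edges free to be chosen afterwards. Using this construction, we show that for every even $N$ and every $M\notin\{3,5\}$, of either parity, the obvious necessary conditions are sufficient, with no exceptions. For odd $M\geq 7$, the $C_N$-factor can be replaced by an arbitrary bipartite 2-factor unless $\alpha$ is small or $v=4M$.
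\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and $[a,b]$ denotes the set of integers from $a$ to $b$. A {\em 2-factor} of a graph is a 2-regular spanning subgraph. It is a {\em $C_\ell$-factor} if all of its cycles have length $\ell$. A {\em 2-factorization} is a partition of the edges into 2-factors, and it is a {\em $C_\ell$-factorization} if these are all $C_\ell$-factors. For even $v$, we write $K_v-I$ for the complete graph $K_v$ minus a 1-factor.

The {\em Oberwolfach Problem} asks for a 2-factorization of $K_v$ or $K_v-I$ into copies of a given 2-factor; see~\cite{survey} for a survey. We will use its solution for $C_\ell$-factors of even order.

\begin{theorem}[\cite{AH,ASSW,HS}]\label{OP}
If $v$ is even and $\ell\geq 4$ divides $v$, then $K_v-I$ has a $C_\ell$-factorization.
\end{theorem}

The graph $G[n]$ is obtained from $G$ by replacing each vertex with a set of $n$ vertices, called a {\em part}, and each edge with a copy of $K_{n,n}$. Thus $K_t[w]$ is a complete equipartite graph. The following is a special case of a theorem of Liu.

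\begin{theorem}[\cite{Liu}]\label{Liu}
Let $\ell\geq 4$ and $w$ be even, let $t\geq 2$, and suppose $\ell\mid tw$. Then $K_t[w]$ has a $C_\ell$-factorization unless $(\ell,t,w)=(6,2,6)$.
\end{theorem}

In the {\em Hamilton-Waterloo Problem}, two kinds of 2-factor are prescribed. For even $v$ and a 2-factor $F$ of $K_v$, a solution to $\hwp(v;M,F;\alpha,\beta)$ is a 2-factorization of $K_v-I$ into $\alpha$ $C_M$-factors and $\beta$ copies of $F$. If $F$ is a $C_N$-factor, we write $\hwp(v;M,N;\alpha,\beta)$. For positive $\alpha$ and $\beta$, the obvious necessary conditions are
\begin{equation}\label{nec}
M\mid v,\qquad N\mid v,\qquad \alpha+\beta=\tfrac{v}{2}-1 .
\end{equation}
They are sufficient for all large $v$, by a theorem of Glock, Joos, Kim, K\"uhn and Osthus~\cite{GJKKO} which was extended by Keevash and Staden~\cite{KS}. These proofs give no explicit bound on $v$, so they do not decide any particular instance.

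When both cycle lengths are even, results of H\"aggkvist and of Bryant, Danziger and Dean on bipartite 2-factors imply the following.

\begin{theorem}[\cite{BD,BDD,Hagg}]\label{known}
Let $M,N\geq 4$ be even. Conditions~\eqref{nec} are sufficient, except possibly when neither of $M,N$ divides the other and one of the following holds:
\begin{enumerate}
\item $v\equiv 0\pmod 4$ and $1\in\{\alpha,\beta\}$;
\item $v\equiv 2\pmod 4$ and $\alpha,\beta$ are both odd.
\end{enumerate}
\end{theorem}

Burgess, Danziger and Traetta removed most of the second family of exceptions. Their theorem, which also covers some cases with $\alpha=1$, is the starting point of this paper.

\begin{theorem}[\cite{BDTeven}]\label{BDT}
Let $4\leq M<N$ be even. Conditions~\eqref{nec} are sufficient, except possibly when $M\nmid N$ and one of the following holds:
\begin{enumerate}
\item $1\in\{\alpha,\beta\}$;
\item $\beta=3$, $v\equiv 2\pmod 4$ and $\gcd(M,N)=2$;
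\item $v=\lcm(M,N)\equiv 2\pmod 4$ and $\alpha,\beta$ are both odd.
\end{enumerate}
\end{theorem}

Cycle lengths of opposite parities have proved harder to handle. Suppose $M$ is odd and $N$ is even. The problem is solved in~\cite{BDTpar} when $M\mid N$, $v>6N>36M$ and $\beta\geq 3$. Keranen and Pastine~\cite{KP} treat some cases with $\gcd(M,N)\geq 3$. Burgess, Danziger, Pastine and Traetta~\cite{BDPT} solve the problem when $M>3$, $\gcd(M,N)\geq 3$ and $v$ is a multiple of $4\,\lcm(M,N)$, apart from a few small multiples. None of these three results applies to coprime cycle lengths, or to $v=\lcm(M,N)$. There are also results for particular short cycles, such as 8-cycles~\cite{WC} and 4-cycles.

\begin{theorem}[\cite{FH,OO}]\label{four}
Let $N=4$ and $M\geq 4$. Conditions~\eqref{nec} are sufficient, except possibly when $M$ is odd, $v=8M$ and $\beta=2$.
\end{theorem}

In this paper, we prove that conditions~\eqref{nec} are sufficient whenever $N$ is even and $M\notin\{3,5\}$ (Theorem~\ref{combined}). This removes every exception from Theorem~\ref{BDT}, and it settles the case of opposite parities whenever the odd length is at least 7. Section 2 describes how to lift 2-factors from $G$ to $G[2]$. In Section 3 we factorize blown-up cycles, which deals with small values of $\alpha$. Section 4 contains the main construction, which deals with large values of $\alpha$. In Section 5 we combine these results, and also solve $\hwp(v;M,F;\alpha,\beta)$ for an arbitrary bipartite 2-factor $F$ in a wide range of cases (Theorem~\ref{bipartite}).

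\section{Lifting 2-factors}

Any $v/2-1$ edge-disjoint 2-factors of $K_v$ leave a 1-factor. To solve an instance, it is therefore enough to find the required 2-factors in $K_v$. Whenever we say that a graph contains several 2-factors, we mean that they are edge-disjoint.

We will need three classical theorems.

\begin{theorem}[\cite{BFM}]\label{Cayley}
A connected 4-regular Cayley graph on a finite abelian group decomposes into two Hamilton cycles.
\end{theorem}

\begin{theorem}[\cite{Thomason}]\label{Thomason}
If a 4-regular graph has a decomposition into two Hamilton cycles, then it has another.
\end{theorem}

\begin{theorem}[\cite{Hall}]\label{Hall}
Let $b_1,\ldots,b_n$ be elements of an abelian group of order $n$, with sum $0$. Then there are orderings $x_1,\ldots,x_n$ and $y_1,\ldots,y_n$ of the group such that $x_i+y_i=b_i$ for all $i$.
\end{theorem}

The circulant graph $\langle S\rangle_n$ has vertex set $\Z_n$ and edges $\{x,x+s\}$ for $s\in S$. By Theorem~\ref{Cayley}, it decomposes into Hamilton cycles if $S\subseteq[1,\lfloor (n-1)/2\rfloor]$ can be split into pairs $\{a,b\}$ with $\gcd(a,b,n)=1$ and single elements coprime to $n$. In particular, this holds if $n=2k+1$, $k\in S$, and successive elements of $S$ differ by at most 2.

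The two vertices $x_0,x_1$ of $G[2]$ that replace a vertex $x$ of $G$ are called {\em twins}. When working with $G[2]$, we let $I$ be the 1-factor joining each vertex to its twin. A {\em lift} of an edge $xy$ is one of the two perfect matchings between $\{x_0,x_1\}$ and $\{y_0,y_1\}$. A lift of a subgraph is obtained by choosing a lift of each edge. A lift of an $\ell$-cycle is either two $\ell$-cycles or one $2\ell$-cycle, and changing the lift of one edge changes one outcome into the other.

The first part of the next lemma is H\"aggkvist's doubling construction~\cite{Hagg}. The edges of $I$ are used alongside that construction in~\cite{BD}.

\begin{lemma}\label{double}
Let $H$ be an $n$-cycle and let $F$ be a bipartite 2-regular graph of order $2n$.
\begin{enumerate}
\item $H[2]$ decomposes into two copies of $F$.
\item The union of $I$ and any lift of $H$ contains a copy of $F$.
\end{enumerate}
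\end{lemma}

\begin{proof}
We prove the second part. If $F$ has cycle lengths $2\ell_1,2\ell_2,\ldots$, cut $H$ into vertex-disjoint paths with $\ell_1,\ell_2,\ldots$ vertices. The lift of the $i$th path, together with the edges of $I$ at its two ends, is a $2\ell_i$-cycle.
\end{proof}

\begin{lemma}\label{cover}
Suppose that a list of cycles covers every edge of $G$ exactly twice, and that some of its members are designated as {\em roots}. Suppose also that each member is {\em linked} to a root by a sequence of members in which consecutive terms share an edge. Then the cycles have edge-disjoint lifts in which every non-root lifts to one cycle or to two, as we prescribe.
\end{lemma}

\begin{proof}
Give the two lifts of each edge to the two cycles containing it, arbitrarily. For each non-root $C$, fix an edge that $C$ shares with a member nearer to the set of roots. Consider the non-roots in order of decreasing distance from this set. If $C$ does not lift as prescribed, exchange the two lifts of its fixed edge. This corrects $C$ and affects no cycle considered earlier.
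\end{proof}

\section{Factorizing blown-up cycles}

Throughout this section, $\ell\geq 3$ is odd. Fix an orientation of $C_\ell$. A {\em gap} of $C_\ell[n]$ is the complete bipartite graph between two consecutive parts. A 2-factor is {\em transversal} if it has a perfect matching in each gap. Following these matchings once around $C_\ell$ gives a permutation of a part, called the {\em monodromy}. Each $c$-cycle of the monodromy corresponds to a $c\ell$-cycle of the factor. Transversal factors are {\em aligned} at a part if their paths of length two through that part all define the same bijection between the two neighbouring parts.

Identify each part with an abelian group $\Gamma$ of order $n$, which is $\Z_n$ unless we say otherwise. The edge from $x$ in one part to $y$ in the next has {\em difference} $y-x$. We identify a {\em vector} $(\delta_1,\ldots,\delta_\ell)\in\Gamma^\ell$ with the transversal factor consisting of the edges of difference $\delta_i$ in the $i$th gap. Its monodromy is translation by its {\em sum} $\delta_1+\cdots+\delta_\ell$. In $\Z_{2n}$, the twin of $x$ is $x+n$, so a vector over $\Z_{2n}$ is a lift of its reduction modulo $n$.

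Decompositions into vectors are the row-sum matrices of~\cite{BDPT}, where they are also combined with Theorem~\ref{Hall}. The next two lemmas are close to results in~\cite{BDPT,BDTpar}.

\begin{lemma}\label{vectors}
\begin{enumerate}
\item If $s_1,\ldots,s_n\in\Gamma$ have the same total as the elements of $\Gamma$, then $C_\ell[n]$ decomposes into vectors with sums $s_1,\ldots,s_n$. The first can be any given vector with sum $s_1$. If $\ell\geq5$, the vectors can be chosen to be aligned at a given part.
\item A subgraph of $C_\ell[n]$ consisting of two consecutive differences in each gap decomposes into two Hamilton cycles.
\item Let $0<d<n/2$ and $\gcd(c,d,n)=1$. A vector with sum $c$, together with a copy of $\langle d\rangle_n$ in every part, decomposes into two Hamilton cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, we need an $n\times\ell$ matrix with row sums $s_i$ whose columns are orderings of $\Gamma$. Choose $\ell-2$ columns arbitrarily. If $\ell\geq5$, let these include the two columns at the given part, and make those two negatives of each other. The total $\sigma$ of $\Gamma$ satisfies $2\sigma=0$, so the sums required of the last two columns add up to $\sigma-(\ell-2)\sigma=0$. Theorem~\ref{Hall} supplies these columns. Finally, add constants with total 0 to the columns to obtain the given first row.

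For parts 2 and 3, translate the labels in each part so that the vector (in part 2, the vector of lower differences) becomes $(0,\ldots,0,c)$. The graph is then the Cayley graph of $(\Z\times\Z_n)/\langle(\ell,-c)\rangle$ with generators $(1,0),(1,1)$ or $(1,0),(0,d)$, respectively. It is connected, so Theorem~\ref{Cayley} applies.
\end{proof}

\begin{lemma}\label{layers}
The graph $C_\ell[n]$ decomposes into $j$ vectors with sum $0$ and $n-j$ Hamilton cycles in each of the following cases:
\begin{enumerate}
\item $n$ is odd, and $j=0$ or $j\in[1,n]\setminus\{n-1\}$; here the Hamilton cycles are vectors too;
\item $n$ is even and $j\in[0,n/2]$;
\item $4\mid n$, $j=n$ and $\Gamma=\Z_{n/2}\times\Z_2$.
\end{enumerate}
If $\ell\geq5$, the $j$ vectors can be chosen to be aligned at a given part.
\end{lemma}

\begin{proof}
In cases 1 and 3 the total of $\Gamma$ is 0, and we apply Lemma~\ref{vectors}(1). In case 1 with $n>1$, the sums of the Hamilton cycles are taken in groups $(1,-1)$ or $(1,1,-2)$.

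In case 2, take $(x,x+j,-2x-j)$ and $(x+j,x,1-2x-j)$ for $x\in[0,j-1]$. Extend each to length $\ell$ by appending pairs $(y,-y)$, where $y$ is its first entry. These vectors have sums 0 and 1, respectively, and they are aligned at the middle of each appended pair. They use $2j$ consecutive differences in each gap. The other differences split into consecutive pairs, to which we apply Lemma~\ref{vectors}(2).
\end{proof}

By taking $j=0$ and using Lemma~\ref{double}(1), we see that $C_\ell[2n]=C_\ell[n][2]$ decomposes into copies of any bipartite 2-factor.

From now until the end of Section 4, $M=2k+1\geq7$ is odd, $H_1=\langle1\rangle_M$ and $H_2=\langle2\rangle_M$. Since $\langle 3,\ldots,k\rangle_M$ decomposes into Hamilton cycles, $H_1$ and $H_2$ belong to a Hamilton decomposition $H_1,\ldots,H_k$ of $K_M$.

The graph $C_M[2]$ has no $C_M$-factorization, so $C_M$-factors cannot be doubled one at a time. The next lemma doubles several at once.

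\begin{lemma}\label{lifting}
Let $H_1,\ldots,H_t$, with $t\geq2$, be edge-disjoint Hamilton cycles of $K_M$. For each $i$, suppose that $H_i[u]$ contains $j_i\geq1$ transversal $C_M$-factors aligned at part $2$, and let $J=\sum j_i$. Let $F$ be a bipartite 2-factor of $K_{2Mu}$ and let $\epsilon\in\{0,1\}$. Then the vertices within each part can be relabelled, separately for each $i$, so that the union $G$ of these factors has the following property: $G[2]\cup I$ contains $2J-\epsilon$ $C_M$-factors and $\epsilon$ copies of $F$. If the factors are vectors over $\Z_u$, the relabelling is by translations.
\end{lemma}

\begin{proof}
Call $\Z_M\times\{y\}$ {\em column} $y$, for $y\in\Z_u$. Let the factors in $H_i[u]$ be $A_{i,1},\ldots,A_{i,j_i}$, and relabel so that $A_{i,1}$ consists of a copy $A_i^y$ of $H_i$ in each column $y$. If $\epsilon=1$, relabel $H_2[u]$ further by adding 1 to the labels in parts $k+2$ and $k+4$. Then $A_2^y$ meets these two parts in column $y+1$.

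To {\em switch at $x$} in a column means to exchange its edges $\{x-1,x\}$ and $\{x+1,x+2\}$ with its edges $\{x-1,x+1\}$ and $\{x,x+2\}$, between the factors containing them. In a cycle that follows $H_1$, this transposes $x$ and $x+1$. If the last two edges lie in one cycle that follows $H_2$, it reverses a segment of that cycle. If they lie in different cycles, it merges them. We now construct two decompositions of $G$.

{\em First decomposition.} Start with the factors $A_{i,s}$, and switch at $k-1$ in every column.
\begin{itemize}
\item If $\epsilon=0$, let $R^y$ and $Q^y$ be the cycles obtained from $A_1^y$ and $A_2^y$, respectively.
\item If $\epsilon=1$, also switch at $k+2$ in each column $y\in[1,u-1]$. This switch involves edges of $A_2^{y-1}$ and $A_2^y$, so the cycles $A_2^y$ merge into one Hamilton cycle $R$ of $G$. Let $Q^y$ be the cycle obtained from $A_1^y$.
\end{itemize}
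In both cases, $Q^y$ is a Hamilton cycle of column $y$. For $i=3,\ldots,t$ in turn, use Theorem~\ref{Thomason} to replace $Q^y$ and $A_i^y$ by a different Hamilton decomposition of their union. Set one of the new cycles aside, and call the other $Q^y$. A Hamilton cycle is determined by its edges that avoid any one vertex. Hence each new cycle contains an edge avoiding part 2 from each of the two old cycles.

{\em Second decomposition.} Let $B_{i,s}$ agree with $A_{i,s+1}$ on the edges meeting part 2 and with $A_{i,s}$ elsewhere, where $s$ is taken modulo $j_i$. By alignment, these are $C_M$-factors. Let $B_i^y$ be the cycle of $B_{i,1}$ that agrees with the original $A_i^y$ outside part 2. If $\epsilon=0$, switch $B_1^y$ and $B_2^y$ at $k+1$ in every column; this does not involve part 2.

The two decompositions together consist of $2J-\epsilon$ $C_M$-factors and $\epsilon$ Hamilton cycles. Take as roots $R$ if $\epsilon=1$, and all the cycles $R^y$ and $B_1^y$ if $\epsilon=0$. We check that every cycle is linked to a root.

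If $\epsilon=0$, one of the edges $\{k-2,k\}$ and $\{k-1,k+1\}$ of $R^y$ avoids part 2, and so lies in $B_2^y$. If $\epsilon=1$, then $R$ contains the edge $\{k,k+1\}$ of $B_1^y$. It also contains all but at most four of the $M-2$ edges of $B_2^y$ that avoid part 2. So in both cases every $B_1^y$ and $B_2^y$ is linked to a root. For $i\geq3$, the cycle set aside at step $i$ links $B_i^y$ to some $B_{i'}^{y'}$ with $i'<i$. The final cycle $Q^y$ also shares an edge with some $B_{i'}^{y'}$. Lastly, for $s\geq2$, each cycle of $A_{i,s}$ shares an edge with $B_{i,s-1}$, and each cycle of $B_{i,s}$ shares an edge with $A_{i,s}$.

By Lemma~\ref{cover}, we may lift every non-root to two $M$-cycles. If $\epsilon=1$, Lemma~\ref{double}(2) completes the proof.

If $\epsilon=0$, then $R^y$ and $B_1^y$ share the path $a,c,b$ through parts $-1,0,1$. Their edges opposite $c$ are $\{k-1,k+1\}$ and $\{k,k+2\}$, which are disjoint. Redistribute the eight edges above the shared path: give $a_0c_0a_1$ and $b_0c_1b_1$ to the lift of $R^y$, and $a_0c_1a_1$ and $b_0c_0b_1$ to the lift of $B_1^y$. In each lift, replace the two edges above the opposite edge by the two edges of $I$ at its ends. Each lift now consists of two cycles of length $2k+1$.
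\end{proof}

Lemma~\ref{lifting} always gives at least three $C_M$-factors. To obtain one or two, we treat the gaps independently, by means of the following observation.

\begin{lemma}\label{gaps}
Take $\ell$ parts of size $N$, in cyclic order. Suppose we are given a Hamilton cycle of each part and a $C_N$-factor on each two consecutive parts, all edge-disjoint. Then their union decomposes into three $C_N$-factors.
\end{lemma}

\begin{proof}
Properly colour the edges of $C_\ell$ with three colours, and give each vertex the colour missing at it. Each colour class yields a $C_N$-factor.
\end{proof}

\begin{lemma}\label{onetwo}
Let $N\geq4$ be even with $M\nmid N$, and let $v=\lcm(M,N)$. Then $\hwp(v;M,N;\alpha,v/2-1-\alpha)$ has a solution for $\alpha\in\{1,2\}$.
\end{lemma}

\begin{proof}
Let $N=2h$, $g=\gcd(M,N)$ and $m=M/g\geq3$. Then $K_v$ consists of $(m-1)/2$ copies of $C_m[N]$ and a copy of $K_N$ in each part. By Theorem~\ref{OP}, each $K_N$ consists of $h-1$ Hamilton cycles and a 1-factor of our choice. Unless we say otherwise, we give all copies of $C_m[N]$ but one a $C_N$-factorization, and we work in the remaining copy. Let $\phi$ be translation by $N/g$. A transversal factor with monodromy $\phi$ is a $C_M$-factor.

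First suppose $N\neq6$. Call a permutation of $\Z_N$ {\em good} if it consists of two $h$-cycles, and compose permutations from left to right. For good $x_1,\ldots,x_m$, take the two transversal factors with matchings
\[
(\mathrm{id},\ldots,\mathrm{id},\phi)\qquad\text{and}\qquad(x_1,\ldots,x_{m-1},x_m\phi).
\]
Their union meets each gap in a $C_N$-factor of $K_{N,N}$. By Theorem~\ref{Liu}, the rest of the gap consists of $h-1$ further $C_N$-factors. Lemma~\ref{gaps} combines these with the Hamilton cycles in the parts. It remains to choose the $x_i$.

If $\alpha=2$, we need $x_1\cdots x_m=\mathrm{id}$. Taking $x_4,\ldots,x_m$ in inverse pairs, it is enough to find good $x_1,x_2$ with $x_1x_2$ good. Let $x_1$ be good. If $h$ is odd, take $x_2=x_1$. If $h$ is even, take $x_2=\tau x_1\tau$, where $\tau$ transposes two points in different cycles of $x_1$. To check this, write $x_1$ as $(i,s)\mapsto(i+1,s)$ on $\Z_h\times\Z_2$, with $\tau$ exchanging $(0,0)$ and $(0,1)$. Then $x_1x_2$ adds 2 to $i$, and it changes $s$ exactly once in each of the two orbits of $i\mapsto i+2$.

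If $\alpha=1$, let $x_i$ be translation by $2e_i$, where the $e_i$ are units modulo $h$ with total $1-h/g$. These exist by the Chinese Remainder Theorem, since $1-h/g$ is odd when $h$ is even. The second factor is then a vector with sum 2, so it consists of a cycle $C$ and its translate $C+1$. Choose the 1-factors in the parts to join each vertex of $C$ to its translate. Lemma~\ref{double}(2) gives the last $C_N$-factor.

Now suppose $N=6$, and let $c=6/g$. If $\alpha=1$, take $(0,\ldots,0,c)$ and a vector with odd entries and sum 1. The second gives a $C_6$-factor by Lemma~\ref{double}(2). In each gap, the two unused even differences form a $C_6$-factor, as do the two unused odd differences. We finish with Lemma~\ref{gaps}.

If $\alpha=2$, take a vector with entries $\pm1$ and sum 3, together with its negative. Pair the other differences in each gap as $\{2,4\}$ and $\{0,3\}$. Now add $3+c$ to all differences in the last gap. The two vectors become $C_M$-factors, and Lemma~\ref{gaps} applies to the pairs $\{2,4\}$. The unused Hamilton cycles in the parts form a $C_6$-factor. The pairs $\{0,3\}$ form $T[2]$, where $T=(0,\ldots,0,c)$ over $\Z_3$. If $g=3$, then $T$ is a Hamilton cycle and Lemma~\ref{double}(1) applies. If $g=1$, then $m=M$, and we may assume that we are working in $H_1[6]$ and that $H_2[6]$ is another of the copies. The graph $T\cup H_2[3]$ is the union of the Cayley graphs of $\Z_M\times\Z_3$ with generators $(1,0),(2,1)$ and $(2,0),(2,2)$. Both are connected, so we finish with Theorem~\ref{Cayley} and Lemma~\ref{double}(1).
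\end{proof}

The same method gives a single factor of arbitrary bipartite type.

\begin{lemma}\label{single}
Let $N\geq8$ be a multiple of $4$, and let $F$ be a bipartite 2-factor of $K_{\ell N}$. Then $K_{\ell N}$ contains one copy of $F$ and $\ell N/2-2$ $C_N$-factors.
\end{lemma}

\begin{proof}
Let $N=2h$. As above, it suffices to deal with one copy of $C_\ell[N]=C_\ell[h][2]$ and the edges inside the parts. Over $\Z_h$, let $Z$ be the zero vector and let $T$ have entries $\pm1$ and sum 1. The other differences of $C_\ell[h]$ split into consecutive pairs, so they yield $C_N$-factors by Lemmas~\ref{vectors}(2) and~\ref{double}(1).

The graph $Z[2]$ consists of the vectors $Z_0=(0,\ldots,0)$ and $Z_1=(h,\ldots,h)$ over $\Z_N$. In each gap, $Z\cup T$ is an $N$-cycle, so we can choose a lift of $T$ whose union with $Z_1$ forms two $N$-cycles in every gap. The complementary lift of $T$, together with $I$, contains $F$.

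Split $\langle2\rangle_N$ into perfect matchings $\mu$ and $\mu'$. The edges of $Z_0$ in a gap, with $\mu$ in its first part and $\mu'$ in its second, form two $N$-cycles. What remains in each part is $\langle1,3,4,\ldots,h-1\rangle_N$, which decomposes into $h-2\geq2$ Hamilton cycles. We use two of these to apply Lemma~\ref{gaps} twice. The others form $C_N$-factors.
\end{proof}

We close this section with the case that $F$ is a Hamilton cycle.

\begin{lemma}\label{hamilton}
Let $v=2Mu$. Suppose $\alpha\leq ku+1$ if $u\geq2$, and $\alpha\leq k$ if $u=1$. Then $\hwp(v;M,v;\alpha,v/2-1-\alpha)$ has a solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{layers}(2), each $H_i[2u]$ decomposes into Hamilton cycles and any number of $C_M$-factors up to $u$. This settles the case $u=1$. If $u\geq2$, treat $H_1[2u]$ differently. For $a\leq u+1$, Lemma~\ref{vectors}(1) decomposes it into $a$ vectors with sum 0, at least $u-2$ vectors with sum 1, and one further vector. Using Lemma~\ref{vectors}(3), combine this last vector with $\langle1\rangle_{2u}$ in the parts, and combine $\langle d\rangle_{2u}$ with a vector of sum 1 for each $d\in[2,u-1]$.
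\end{proof}

\section{Covering the edges inside the parts}

In this section $v=2Mu$, and the vertex set is $\Z_M\times\Z_{2u}$. Thus $K_v-I=K_{Mu}[2]$, where $K_{Mu}$ has vertex set $\Z_M\times\Z_u$. When $\alpha$ is large, the $C_M$-factors must use most of the edges inside the parts. We construct such factors so that, between certain pairs of parts, they can use whichever differences the other factors leave.

We first fix the Hamilton decomposition $H_1,\ldots,H_k$ of $K_M$ so that $\{-2,2\}$ is the edge of $H_3$ opposite the vertex $0$. If $M\neq9$, take $H_3=\langle4\rangle_M$; the remaining circulant is empty or decomposes into Hamilton cycles. If $M=9$, take
\[
H_3=(0,3,8,5,2,7,4,1,6),\qquad H_4=(0,4,8,2,6,3,7,1,5).
\]

Let $\tau$ be the transposition of $0$ and $2$. An edge of $K_M$ has {\em type 1} if it lies in $\tau(H_1)$, has {\em type 2} if it lies in $\tau(H_2)$, and is {\em free} otherwise. Every $H_i$ has at least two free edges. Indeed, $\{-1,0\}$ and $\{2,3\}$ are free in $H_1$, and $\{-2,0\}$ and $\{2,4\}$ are free in $H_2$, while only four edges outside $H_1\cup H_2$ are not free.

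In the next proof, the use of a 3-colouring to resolve a doubled graph is in the spirit of Rees's product constructions~\cite{Rees}.

\begin{lemma}\label{arms}
Let $1\leq D<u/2$. There is a set $S\subset\Z_u$ of size $2D$ with the following property. Let $G$ consist of the edges inside the parts whose differences are congruent to $\pm1,\ldots,\pm D$ modulo $u$, together with the edges between parts $i$ and $j$ whose differences lie in a set $\Delta_{ij}\subset\Z_{2u}$ of size $4D$, for every edge $ij$ of $K_M$. Suppose that
\begin{enumerate}
\item $\Delta_{ij}+u=\Delta_{ij}$ if $ij$ has type 1;
\item $\Delta_{ij}$ is the preimage in $\Z_{2u}$ of $S$ or of $-S$ if $ij$ has type 2.
\end{enumerate}
Then $G$ decomposes into $2MD$ $C_M$-factors.
\end{lemma}

\begin{proof}
Rename the parts by $\tau$, so that the edges of types 1 and 2 are $\{i,i+1\}$ and $\{i,i+2\}$.

We take $S$ to be a union of disjoint pairs with differences $1,\ldots,D$, as in an extended Skolem sequence. Nest the pairs of odd difference in one interval and those of even difference in the next. This uses $2D+1\leq u$ consecutive residues. If $u/3\in[1,D]$, translate $S$ so that the pair with difference $u/3$ is $\{\pm u/3\}$.

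\medskip\noindent{\bf Step 1: paths of length three.}
Fix $d\in[1,D]$, and let $q\geq3$ be its order in $\Z_u$. In $K_{Mu}$, consider the $q$-cycles formed by $\langle d\rangle_u$ in the parts. For each edge $ij$ of type 2, the pair with difference $d$ in $\pm S$ gives a 2-regular graph $E_{ij}$ between parts $i$ and $j$. Each cycle of $E_{ij}$ has the form $(w_0,\ldots,w_{2q-1})$ with $w_{t+2}=w_t+d$, so it alternates between two of the $q$-cycles.

We choose a set $X$ of vertices. If $q$ is even, let $X$ be empty. If $q$ is odd, let $X$ contain one vertex of each $q$-cycle, with no two of them adjacent in any $E_{ij}$. For $q\geq5$ this can be done greedily, since at most four vertices of a cycle are ever forbidden. For $q=3$, take $X=\Z_M\times[0,d-1]$.

Properly colour each $q$-cycle with the nonzero elements $(\lambda,\nu)$ of $\Z_2^2$, so that $\nu=0$ exactly on $X$. Write the twins above $w$ as $(w,0)$ and $(w,1)$. For $e,f\in\Z_2$, put $\eta_{e,f}=e\lambda+f\nu$, and join $(w,\eta_{e,f}(w))$ to $(w+d,\eta_{e,f}(w+d)+1)$ for all $w$. Adjacent colours are linearly independent, so these four perfect matchings decompose $\langle d\rangle_u[2]$ in each part.

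Now fix $i$ and $j=i+2$. Let $\eta_f$ be $\eta_{0,f}$ on part $i$ and $\eta_{1,f}$ on part $j$. Since $E_{ij}$ is bipartite and $X$ is independent in it, there is a function $\theta$ such that $(\theta,\nu)$ properly colours $E_{ij}$ with the nonzero elements of $\Z_2^2$. For each cycle $(w_0,\ldots,w_{2q-1})$ of $E_{ij}$, each $t$ and each $f$, take the path with vertices
\begin{gather*}
\big(w_t,\,\eta_f(w_t)+\theta(w_t)+1\big),\quad \big(w_{t-1},\,\eta_f(w_{t-1})\big),\\
\big(w_{t+1},\,\eta_f(w_{t+1})+1\big),\quad \big(w_t,\,\eta_f(w_t)+\theta(w_t)\big).
\end{gather*}
Its middle edge belongs to one of the matchings above. The paths use four edges above $w_tw_{t+1}$. The second coordinates of their ends are
\[
\big(\eta_0(w_t)+\theta(w_t),\ \eta_0(w_{t+1})+1\big)+f\big(\nu(w_t),\nu(w_{t+1})\big)+f'\big(\theta(w_t),\theta(w_{t+1})\big)
\]
for $f,f'\in\Z_2$. These four pairs are distinct, because the colouring $(\theta,\nu)$ is proper.

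Thus, as $i$ varies, the paths decompose the graphs $E_{ij}[2]$ together with $\langle d\rangle_u[2]$ in all parts. For each ordered pair $(i,j)$ with $j=i\pm2$, each $d$ and each $f$, we obtain a set $\mathcal P(i,j,d,f)$ of $u$ disjoint paths. Their inner vertices cover part $i$, and each joins a pair of twins in part $j$.

\medskip\noindent{\bf Step 2: extending the paths.}
Let $a_t=(-1)^tt$. For $c\in\Z_M$, consider the Hamilton path
\[
P_c=(c-a_k,\ldots,c-a_1,\,c,\,c+a_1,\ldots,c+a_k)
\]
of $K_M$. The differences along each half are $\pm1,\pm3,\ldots,\pm(M-2)$, so every edge of $K_M$ lies in exactly two of these paths. The two central edges of $P_c$ have type 1, its two end edges have type 2, and its other edges are free. Each ordered pair $(i,i\pm2)$ occurs exactly once as an end of a path followed by its neighbour.

We construct one factor for each triple $(c,d,f)$. At each end $i$ of $P_c$, with neighbour $j$, take $\mathcal P(i,j,d,f)$. A free edge $ij$ lies in $P_c$ for exactly $4D$ triples, and we give each of these triples all the edges of one difference in $\Delta_{ij}$. Translations map twins to twins. So the paths of length three extend to paths of length $3+2(k-2)=M-2$, which join the pairs of twins in parts $c-1$ and $c+1$.

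\medskip\noindent{\bf Step 3: closing the paths.}
An edge $ij$ of type 1 lies in $P_c$ for exactly $2D$ pairs $(c,d)$. Give each of these pairs one coset $\{\delta,\delta+u\}\subseteq\Delta_{ij}$. Of the edges so given to $(c,d)$, the factor $(c,d,f)$ takes those from the vertices $(w,f)$ of part $c$ to part $c+1$, and those from the vertices $(w,f+1)$ of part $c$ to part $c-1$. Each vertex of part $c$ then closes one path into an $M$-cycle.
\end{proof}

When $u$ is even, Lemma~\ref{arms} misses the differences $\pm u/2\in\Z_{2u}$ inside the parts. We cover these separately.

\begin{lemma}\label{half}
Let $u$ be even. There are vectors $W_i$ in $H_i[2u]$, for $i=1,2,3$, whose union with the edges of difference $\pm u/2$ inside the parts decomposes into four $C_M$-factors. Moreover, either one of the following can be arranged:
\begin{enumerate}
\item the entries of the $W_i$ on edges of type 2 take prescribed values;
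\item if $u=2$, the sum of $W_1$ is odd and the sums of $W_2$ and $W_3$ are both $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define two pairs of closed walks of length $M$ on $\Z_M$, allowing loops. Each walk of the first pair starts at 0 and follows one half of $H_3$ to $2$ or $-2$, using a loop at each of the $k$ vertices it reaches. It then returns directly to 0. The second pair is
\[
(0,0,1,3,4,\ldots,M-1),\qquad (2,4,\ldots,M-1,1,2,3,5,\ldots,M-2).
\]
These are $H_1$ with $0$ repeated and $2$ omitted, and $H_2$ with $0$ omitted and an extra $2$ inserted between $1$ and $3$. The four walks use each edge of $H_1\cup H_2\cup H_3$ once and each loop once. Each pair visits every vertex twice.

Let $\omega=u/2$. For each pair, choose a function $p\colon\Z_M\to\Z_{2u}$, and place the two visits to $i$ at $(i,p(i))$ and $(i,p(i)+\omega)$, in either order. This gives two disjoint $M$-cycles. Their translates by $Y=[0,\omega-1]\cup[2\omega,3\omega-1]$ form a $C_M$-factor, and so do their translates by $Y+\omega$. The four factors cover the differences $\pm\omega$ in every part, and one difference for each edge of $H_1\cup H_2\cup H_3$. The latter differences define $W_1,W_2,W_3$.

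The entry on an edge $ij$ is $p(j)-p(i)$ plus a constant, where $p$ belongs to the pair that uses $ij$. The edges of type 2 form a cycle. It contains the edge $\{0,2\}$ of the first pair and the edge $\{1,3\}$ of the second. Hence each pair meets it in a forest, which proves part 1.

Now let $u=2$, so that $\omega=1$. Travelling around $H_1$, we arrive at and leave a part by different visits only at parts $0$, $1$ and $3$. So the sum of $W_1$ is odd. The four cycles are closed and use $M$ edges of difference $\pm1$ inside the parts, so the three sums have an odd total. By changing $p(2)$ for the first pair, we can make the sum of $W_2$ equal to 2. The sum of $W_3$ is then even. If it is 0, exchange the positions of the two visits of the first pair to a part other than $0,\pm2$. This adds 2 to the sum of $W_3$ and does not alter $W_1$ or $W_2$.
\end{proof}

The next lemma shows that two free edges are enough to control the rest of $H_i[2u]$.

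\begin{lemma}\label{matrix}
Let $A\subset\Z_u$ have size $\rho\in[1,u-2]$, and let $\tilde A$ be its preimage in $\Z_{2u}$. Let $a\in\tilde A$, $x,y\in\Z_{2u}$ and $b\in[0,\rho]$. There is a matrix over $\Z_{2u}$, with $M$ columns and rows $R_0,\ldots,R_{2\rho-1}$, such that:
\begin{enumerate}
\item no column has a repeated entry, column $4$ lists $-\tilde A$, and columns $3,5,\ldots,M$ list $\tilde A$;
\item for $j\geq b$, the rows $R_{2j}$ and $R_{2j+1}$ are congruent modulo $u$, and their sums are $1$ modulo $u$;
\item if $b>0$, then $R_0,\ldots,R_{2b-1}$ have sums $x,y,0,\ldots,0$, and $R_0$ has the form $(*,*,a,-a,a,\ldots,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first fill in the matrix modulo $u$. Let $A=\{a_0,\ldots,a_{\rho-1}\}$ with $a_0\equiv a$. In columns $5,\ldots,M$, put $a_j$ in rows $R_{2j}$ and $R_{2j+1}$. In columns 3 and 4, put $(a_j,-a_j)$ in the same two rows if $j\geq b$. If $j<b$, put it in rows $R_{2j-1}$ and $R_{2j}$ instead, where $R_{-1}$ means $R_{2b-1}$.

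To fill columns 1 and 2, treat each pair $R_{2j},R_{2j+1}$ as one row, except that $R_0$ and $R_1$ are kept separate if $b>0$. There are then at most $\rho+1<u$ required sums, and we can extend them to a list of $u$ elements with total 0. By Theorem~\ref{Hall}, we can fill these two columns without repetition so that all row sums are correct modulo $u$.

Each residue occurs at most twice in a column. So we can choose representatives in $\Z_{2u}$ that satisfy conditions 1 and 2 and give $R_0$ the required form. Now consider $i=2b-1,\ldots,2$ in turn. The rows $R_i$ and $R_{i-1}$ have congruent entries in column 3 or column 5. If the sum of $R_i$ is $u$, exchange these two entries. Finally, correct the sums of $R_0$ and $R_1$ by adding $u$ to their first entries if necessary. The residues of these entries occur only once in column 1, so no repetition arises.
\end{proof}

We can now deal with large values of $\alpha$.

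\begin{theorem}\label{large}
Let $u\geq3$, let $F$ be a bipartite 2-factor of $K_v$, and let $\beta=v/2-1-\alpha\geq0$. Then $\hwp(v;M,F;\alpha,\beta)$ has a solution in each of the following cases:
\begin{enumerate}
\item $u$ is odd and $\alpha\geq2M$;
\item $u$ is even and $\alpha\geq2M+6$;
\item $u$ is even, $\alpha\geq2M$, and $F$ is a $C_N$-factor with $M\mid N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $D$ with $1\leq D<u/2$, and let $S$ be given by Lemma~\ref{arms}. Put $A=\Z_u\setminus S$ and $\rho=u-2D$, and fix $a\in\tilde A$. For each $i\in[1,k]$, take a matrix from Lemma~\ref{matrix} with $b=b_i$. Assign its columns to the edges of $H_i$ so that columns 1 and 2 go to free edges, and regard its rows as vectors in $H_i[2u]$. The unused differences satisfy the hypotheses of Lemma~\ref{arms}, which gives $2MD$ $C_M$-factors.

Let $B=\sum b_i$. The pairs of congruent rows form $k\rho-B$ graphs $T[2]$, where $T$ is a vector over $\Z_u$ with sum 1. There are $r=\lfloor(\rho-1)/2\rfloor$ integers $d$ with $D<d<u/2$, and we require $B\leq k\rho-r$. By Lemma~\ref{vectors}(3), we can combine each such $\langle d\rangle_u$ in the parts with its own $T$ to obtain two Hamilton cycles of $K_{Mu}$. The other vectors $T$ are already Hamilton cycles. All of these yield copies of $F$, by Lemma~\ref{double}(1).

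Unless stated otherwise, we give the other $2B$ rows sum 0, so that they are $C_M$-factors. If $B>0$, we may instead give one row $R_1$ sum 1. Together with $I$, it then contains a copy of $F$, by Lemma~\ref{double}(2). Let $\epsilon=1$ if we do this, and $\epsilon=0$ otherwise.

\medskip\noindent{\bf Case 1.} All edges are accounted for, and $\alpha=2MD+2B-\epsilon$. We obtain every $\alpha$ from $2MD$ to $2MD+2k\rho-2r$. The upper end is $v/2-1$ if $\rho=1$, and it is at least $2MD+3M-5$ if $\rho\geq3$. As $D$ varies, these intervals cover $[2M,v/2-1]$.

\medskip\noindent{\bf Case 2.} We must also cover the differences $\pm u/2$ inside the parts. Take $b_1,b_2,b_3\geq1$. By Lemma~\ref{half}(1), choose $W_1,W_2,W_3$ so that on edges of type 2 they have the entries $\pm a$ prescribed for $R_0$. In the $i$th matrix, for $i\leq3$, let $x$ be the sum of $W_i$. Then add constants to the columns not of type 2 so that $R_0$ becomes $W_i$. These constants have total 0. So all row sums are preserved, as are the hypotheses of Lemma~\ref{arms}.

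Three rows now yield four $C_M$-factors, so $\alpha=2MD+2B+1-\epsilon$, where $3\leq B\leq k\rho-r$. We obtain every $\alpha$ from $2MD+6$ to $2MD+2k\rho-2r+1$. The upper end is $v/2-1$ if $\rho=2$, and it is at least $2MD+4M-5$ if $\rho\geq4$. These intervals cover $[2M+6,v/2-1]$.

\medskip\noindent{\bf Case 3.} By Case 2, we may assume $\alpha\leq2M+5$. Let $L=\lcm(N,4)$, and give one row $R_0$ a sum of order $L/M$. Its union with the differences $\pm u/2$ inside the parts consists of disjoint copies of $\langle1,L/4\rangle_L$. We claim that this graph has a $C_N$-factorization. If $L=N$, this follows from Theorem~\ref{Cayley}. If $L=2N$, choose $e=\pm N/2$ with $1+e\equiv0\pmod4$, so that $1+e$ has order $N/2$ in $\Z_L$. The edges $\{z,z+1\}$ with $z$ of one parity and the edges $\{z,z+e\}$ with $z$ of the other form a $C_N$-factor, for either choice of parity. This proves the claim.

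Now $\alpha=2MD+2B-1-\epsilon$, and we take $D=1$ and $B\in\{1,2,3\}$.
\end{proof}

If $u=2$, there is no admissible value of $D$, and we argue directly. The decompositions of $C_M[4]$ below are related to those used in~\cite{OO} for $N=4$.

\begin{lemma}\label{fourM}
Let $N>4$ be an even divisor of $4M$, and let $7\leq\alpha\leq2M-2$. Then $\hwp(4M;M,N;\alpha,2M-1-\alpha)$ has a solution.
\end{lemma}

\begin{proof}
Take $W_1,W_2,W_3$ and the four $C_M$-factors from Lemma~\ref{half}(2). Let $x$ be the sum of $W_1$. We describe the number of $C_N$-factors that the rest of each $H_i[4]$ can supply, all its other factors being $C_M$-factors.

For $i\geq4$, this number can be 0 or 4, by Lemmas~\ref{layers} and~\ref{double}(1). For $i\in\{2,3\}$ it can be 0, by Lemma~\ref{vectors}(1) with sums $2,0,0,0$. It can also be 2. Indeed, adding 2 to every entry of $W_i$ gives a vector with sum 0, and the two remaining differences in each gap form $T[2]$ for a Hamilton cycle $T$. For $i=1$ it can be 1, by Lemma~\ref{vectors}(1) with sums $x,2-x,0,0$ and Lemma~\ref{double}(2).

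We show that for $i=1$ it can also be 2. Every total from 1 to $4k-6=2M-8$ is then possible, as required.

If $N=4M$, add $\pm1$ to each entry of $W_1$ to obtain a vector with sum 0. Two consecutive differences remain in each gap, and Lemma~\ref{vectors}(2) applies.

Otherwise, write $M=gm$ with $g=\gcd(M,N)\geq3$. Then either $N=2g$, or $N=4g$ and $m\geq3$. Label each part of a copy of $H_1[4]$ by $\Z_2^2$. Choose nonzero $p_j\in\Z_2^2$ for $j\in\Z_m$, all equal if $N=2g$, and with $p_j\neq p_{j+1}$ for all $j$ if $N=4g$. Let $\gamma$ be a cyclic permutation of $\Z_2^2$ whose square is translation by $p_0$. Define a transversal factor $W$ by the following matchings:
\begin{itemize}
\item translation by $p_j$ in the two gaps at part $jg$;
\item $\gamma$ in the gap from part 1 to part 2;
\item translation by $p_0$ in every other gap.
\end{itemize}
Its monodromy is conjugate to $\gamma^{\pm1}$, and that of $W_1$ is also a 4-cycle. So we can choose the labels in such a way that $W=W_1$. The identity matchings form a $C_M$-factor.

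In each of the two gaps at part $jg$, the remaining edges form two copies of $K_{2,2}$ between cosets of $\{0,p_j\}$. Choose one vertex from each coset in part $jg$. Give a first factor the forward edges at the chosen vertices and the backward edges at the other two. In each other gap, give it one of two perfect matchings that remain, these being translations or powers of $\gamma$. Give all the other edges to a second factor.

Between parts $jg$ and $(j+1)g$, each factor consists of four disjoint paths. They are joined in pairs at one end according to the cosets of $\{0,p_j\}$, and at the other end according to the cosets of $\{0,p_{j+1}\}$. The matchings in between preserve the first pairing. Hence we obtain two $2g$-cycles if $p_j=p_{j+1}$, and one $4g$-cycle otherwise.
\end{proof}

\section{Main Results}

We begin with an arbitrary bipartite 2-factor.

\begin{theorem}\label{bipartite}
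Let $M\geq7$ be odd, let $v$ be an even multiple of $M$, and let $F$ be a bipartite 2-factor of $K_v$. Let $\alpha+\beta=v/2-1$ with $\beta\geq0$. Then $\hwp(v;M,F;\alpha,\beta)$ has a solution if either of the following holds:
\begin{enumerate}
\item $v\equiv2\pmod4$ and $\alpha\geq3$;
\item $v\equiv0\pmod4$ and $\alpha\geq2M+6$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $M=2k+1$ and $v=2Mu$. In the second case $u\geq4$, since $\alpha<v/2$. By Theorem~\ref{large}, we may therefore assume that $u$ is odd and $3\leq\alpha<2M$.

Let $J=\lceil\alpha/2\rceil$. If $u=1$, then $J\leq k$, and we write $J$ as a sum of ones. If $u\geq3$, then $J\leq2k+1\leq3k-2$, and we write $J$ as a sum of between 2 and $k$ terms from $\{1,3\}$. Call the terms $j_1,\ldots,j_t$, and put $j_i=0$ for $i>t$.

Decompose each $H_i[u]$ by Lemma~\ref{layers}(1) with $j=j_i$, and apply Lemma~\ref{lifting} with $\epsilon=2J-\alpha$. This gives the $\alpha$ $C_M$-factors. The other $ku-J\geq(u-1)/2$ factors of $K_M[u]$ are still vectors whose sums are units. By Lemma~\ref{vectors}(3), their union with the edges inside the parts of $K_{Mu}$ decomposes into Hamilton cycles. Lemma~\ref{double}(1) completes the proof.
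\end{proof}

\begin{theorem}\label{mixed}
Let $M\geq7$ be odd, let $N\geq4$ be even, and let $\alpha,\beta$ be positive. Then $\hwp(v;M,N;\alpha,\beta)$ has a solution if and only if conditions~\eqref{nec} hold.
\end{theorem}

\begin{proof}
Assume~\eqref{nec}. Write $M=2k+1$, $v=2Mu$, $g=\gcd(M,N)$ and $m=M/g$, so that $\lcm(M,N)=mN$.

We will use the following reduction. Suppose $mN\mid w$, $w\mid v$ and $\alpha\leq w/2-1$. Then a solution of order $w$ with $\alpha$ $C_M$-factors gives one of order $v$. Indeed, we place a copy in each part of $K_{v/w}[w]$, and use Theorem~\ref{Liu} for the other edges.

If $\alpha\leq2$, take $w=mN$ and apply Lemma~\ref{onetwo} or Lemma~\ref{hamilton}. So let $\alpha\geq3$. By Theorems~\ref{bipartite} and~\ref{four} and Lemma~\ref{fourM}, we may assume that $u$ is even, that $\alpha\leq2M+5$, and that $\alpha\leq6$ if $u=2$.

\medskip\noindent{\bf Case 1: $m=1$.}
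By Theorem~\ref{large}(3), we may assume $\alpha\leq2M-1=4k+1$. If $N\geq6M$, take $w=N$. We use Theorem~\ref{bipartite} when $N=6M$, and Lemma~\ref{hamilton} when $N\geq8M$.

Now let $N\in\{2M,4M\}$. If $\alpha\leq6$, take $w=N$ and use Theorem~\ref{bipartite} or Lemma~\ref{hamilton}, respectively. If $\alpha\geq7$, take $w=4M$ and use Lemma~\ref{fourM}, or Theorem~\ref{OP} when $\alpha=2M-1$.

\medskip\noindent{\bf Case 2: $m\geq3$.}
Group the $M$ parts of $\Z_M\times\Z_{2u}$ according to their residues modulo $m$. Each group has $v/m$ vertices, which is a multiple of $N$. By Theorem~\ref{OP}, the edges inside the groups decompose into $C_N$-factors and a 1-factor of our choice. For now, we choose $I$.

The remaining edges form $\langle S\rangle_M[2u]$, where $S$ consists of the elements of $[1,k]$ not divisible by $m$. The graph $\langle S\rangle_M$ decomposes into $n=(M-g)/2$ Hamilton cycles, which we now call $H_1,\ldots,H_n$, with $H_1=\langle1\rangle_M$ and $H_2=\langle2\rangle_M$ as before. Note that $n\geq3$ and $3n\geq M$. Hence $J=\lceil\alpha/2\rceil$ satisfies $2\leq J\leq M+3\leq3n+3$.

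By Lemmas~\ref{layers}, \ref{lifting} and~\ref{double}(1), it suffices to write $J$ as a sum of between 2 and $n$ terms from $[1,u/2]$, where the term 4 is also allowed if $u=4$.
\begin{itemize}
\item If $u=2$, this is possible since $J\leq3\leq n$.
\item If $u\geq8$, it is possible since $J\leq4n$.
\item If $u=6$, it is possible when $J\leq3n$. When $J>3n$, first decompose $H_n[12]$ into twelve $C_M$-factors by Lemma~\ref{layers}(3). Then use $H_1,\ldots,H_{n-1}$, with $J-6\in[4,3n-3]$ in place of $J$.
\item If $u=4$, it is possible when $J\leq4n-2$ or $J=4n$. We have $M+3\leq4n-2$ unless $(M,g)=(9,3)$. In that case $n=3$, and only $J=11$ remains.
\end{itemize}

So suppose that $v=72$, $M=9$, $N\in\{6,12,24\}$ and $\alpha\in\{21,22\}$. The edges between the three groups form $C_3[24]$. Apply Lemma~\ref{vectors}(1) over $\Z_{24}$, with $\alpha$ sums equal to $\pm8$ and totalling 0, and with the other sums as follows.
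\[
\begin{array}{c|ccc}
 & N=6 & N=12 & N=24\\ \hline
\alpha=21 & 12,\,12,\,12 & 6,\,18,\,12^* & 3,\,3,\,6^*\\
\alpha=22 & 12,\,0^* & 6,\,6 & 3,\,9
\end{array}
\]
The sums $\pm8$ give $C_9$-factors, and the unstarred sums give $C_N$-factors. A starred sum gives an even number of cycles of length $N/2$, which are translates of one another. Pair these cycles, and choose the 1-factor inside the groups to join corresponding vertices of paired cycles. By Lemma~\ref{double}(2), each pair yields an $N$-cycle.
\end{proof}

It remains to remove the exceptions from Theorem~\ref{BDT}.

\begin{theorem}\label{even}
Let $M,N\geq4$ be even, and let $\alpha,\beta$ be positive. Then $\hwp(v;M,N;\alpha,\beta)$ has a solution if and only if conditions~\eqref{nec} hold.
\end{theorem}

\begin{proof}
Assume~\eqref{nec}; we use induction on $v$. By Theorems~\ref{known} and~\ref{four}, we may assume that $M,N\geq6$ and that neither divides the other, so $v\geq24$. Since the roles of $M$ and $N$ are symmetric, only the following two cases remain.

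\medskip\noindent{\bf Case 1: $v\equiv2\pmod4$, $\alpha$ and $\beta$ are odd, and $\beta\geq3$.}
Let $n=v/2$ and $h=N/2=2c+1$, so that $n\geq3h$ is an odd multiple of $h$. For $T\subseteq\Z_h$, define a permutation of $\Z_n$ by
\[
\pi_T(x)=\begin{cases}x-(c+1)&\text{if } x\bmod h\in T,\\ x+c&\text{otherwise.}\end{cases}
\]
Each step adds the unit $c$ modulo $h$, so $\pi_T^h(x)=x+h(c-|T|)$. Hence the edges $\{x,\pi_T(x)\}$ form a $C_h$-factor if $|T|=c$, and a Hamilton cycle if $|T|=c+2$.

Partition $\Z_h$ into a set $X$ of size $c$, a set $Y$ of size $c-1$, and two elements $p,q$. Take $T$ to be each of
\[
X,\qquad Y\cup\{p\},\qquad Y\cup\{q\},\qquad X\cup\{p,q\}.
\]
Every residue lies in two of these sets. So we obtain three $C_h$-factors and a Hamilton cycle which together cover $\langle c,c+1\rangle_n$ twice. Each $h$-cycle meets every residue class modulo $h$, and hence shares an edge with the Hamilton cycle. By Lemmas~\ref{cover} and~\ref{double}(2), the graph $\langle c,c+1\rangle_n[2]\cup I$ contains three $C_N$-factors and one $C_M$-factor.

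The other differences of $K_n$ split into consecutive pairs, possibly leaving the units $1$ and $(n-1)/2$. They therefore give Hamilton cycles. Since $\alpha-1$ and $\beta-3$ are even, Lemma~\ref{double}(1) completes the solution.

\medskip\noindent{\bf Case 2: $4\mid v$ and $\alpha=1$.}
If $v/N$ is odd, then $4\mid N$ and Lemma~\ref{single} applies. Otherwise $N\mid v/2$. Split $K_v$ into two copies of $K_{v/2}$ and a copy of $K_{v/2,v/2}$. The last of these has a $C_N$-factorization, by Theorem~\ref{Liu}.

If $M\equiv2\pmod4$, then $M\mid v/2$, and we fill both halves by induction. If $4\mid M$, discard one $C_N$-factor of $K_{v/2,v/2}$, and take a perfect matching $P$ contained in it. Any $M/2$ edges of $P$ can be completed to an $M$-cycle by edges lying alternately in the two halves. So $P$ extends to a $C_M$-factor using a 1-factor of each half. The rest of each half has a $C_N$-factorization, by Theorem~\ref{OP}.
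\end{proof}

Theorems~\ref{mixed} and~\ref{even} together give our main result.

\begin{theorem}\label{combined}
Let $M,N\geq3$ be integers, with $N$ even and $M\notin\{3,5\}$, and let $\alpha$ and $\beta$ be positive integers. Then $\hwp(v;M,N;\alpha,\beta)$ has a solution if and only if $M\mid v$, $N\mid v$ and $\alpha+\beta=v/2-1$.
\end{theorem}

We have not settled the cases $M\in\{3,5\}$. For these lengths $K_M$ has no free edges, so Lemma~\ref{matrix} cannot be combined with Lemma~\ref{arms}.

\end{document}
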